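\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Reduction to Dirac masses for Riesz transforms]{On the reduction of the weak-type $(1,1)$ bound for Riesz transforms to Dirac masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spector and Stockdale showed that, up to absolute constants, the weak-type $(1,1)$ inequality for a Riesz transform $R_j$ on $\R^n$ can be tested on positive combinations of Dirac masses. We give a short proof of their theorem in the form
\[
|\{|R_jf|>\lambda\}|\le 2\Big(\frac1\lambda\|f\|_{L^1(\R^n)}+\sup_\nu|\{|R_j\nu|>\lambda\}|\Big),
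\]
where $\nu$ ranges over such combinations of total mass at most $4\|f\|_{L^1(\R^n)}$. We cut $f$ at height $\lambda/2$, treat the bounded part in $L^2$, and approximate the transform of the remainder, away from its support, by Riemann sums. The argument needs no Whitney decomposition, kernel estimate, or obstacle problem, and it applies to general singular integrals.
\end{abstract}

\maketitle

\section{Introduction}

For $1\le j\le n$, the Riesz transform $R_j$ acts on $f\in C_c^\infty(\R^n)$ by the formula
\[
R_jf(x):=\frac{\Gamma\left(\frac{n+1}{2}\right)}{\pi^{\frac{n+1}{2}}}\;p.v.\int\frac{x_j-y_j}{|x-y|^{n+1}}f(y)\,dy.
\]
The theory of Calder\'on and Zygmund \cite{CZ} extends $R_j$ to $L^1(\R^n)$ and gives
\begin{equation}\label{weak}
\lambda|\{|R_jf|>\lambda\}|\le C(n)\|f\|_{L^1(\R^n)}.
\end{equation}
E. M. Stein asked in \cite{Stein86} whether $C(n)$ stays bounded as $n\to\infty$, and P. Janakiraman \cite{J} proved that it grows at most logarithmically.

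For maximal convolution operators, M. de Guzm\'an \cite[Theorem 4.1.1]{dG} had shown that inequalities of this kind need only be checked on finite sums of Dirac masses; see also \cite{CV,MS}. D. Spector and C. B. Stockdale \cite[Theorem 1.1]{SS} found a counterpart for $R_j$ with constants independent of $n$. The purpose of this note is to give a simpler proof of their result, which we state with explicit constants. Throughout, $f$ is real-valued, as in \cite{SS}; for complex values see Remark \ref{complex}.

\begin{thm}\label{main}
If $f\in L^1(\R^n)$ and $\lambda>0$, then
\[
|\{|R_jf|>\lambda\}|\le 2\Big(\frac1\lambda\|f\|_{L^1(\R^n)}+\sup_\nu|\{|R_j\nu|>\lambda\}|\Big),
\]
with $\nu$ ranging over the finite sums $\sum_{k=1}^Na_k\delta_{c_k}$ such that $c_k\in\R^n$, $a_k>0$, and $\sum_{k=1}^N a_k\le4\|f\|_{L^1(\R^n)}$.
\end{thm}

\noindent
The statement in \cite{SS} has an unspecified absolute constant in place of $2$, and $16$ in place of $4$, so it is contained in Theorem \ref{main}.

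The proof in \cite{SS} adapts a method of F. Nazarov, S. Treil, and A. Volberg \cite{NTV}. The set where $f$ is large is divided into Whitney cubes with a separation tuned to the dimension, and the mass in each cube is moved to its center. The resulting error is summed by means of a dimension-free H\"ormander estimate from \cite{J}, which in turn requires a regularity estimate for the kernel on the sphere.

A second route has recently become available. Y. Ouyang, Spector, and Stockdale \cite{OSS} answered Stein's question by proving \eqref{weak} with constant $2$, using an obstacle problem for $(-\Delta)^{1/2}$ and a Lewy--Stampacchia estimate. R. Ba\~nuelos, M. Hormozi, and A. Volberg found the sharp constant by a Bellman function argument \cite{BHV1}, and derived decompositions of the kind used in \cite{OSS} from a nonlinear equation of Br\'ezis and Strauss \cite{BHV2}. These bounds for $R_j$ imply Theorem \ref{main} and are stronger than it. We neither use nor reprove them.

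From \cite{SS} we keep the first step, which is to split $f=g+b$ according to the size of $|f|$. The simplification is that the error made in replacing $b$ by Dirac masses does not have to be estimated. The set where $b\ne0$ is small enough to be discarded. Away from that set, $R_jb$ is an ordinary integral, and its Riemann sums are Riesz transforms of Dirac masses. We may let the mesh tend to zero with $n$ fixed, and Fatou's lemma passes to the limit without loss. Refining the mesh is de Guzm\'an's device for integrable kernels, and the passage from Dirac masses to functions for the Hilbert transform goes back to L. Loomis \cite{L}. What we add is the observation that this soft limit, taken only off the support of $b$, suffices for the dimension-free reduction.

\begin{remark}
The complete proof of Theorem \ref{main} consists of Lemma \ref{offsupport} and Theorem \ref{general}. Its only quantitative input is the $L^2$ norm of the operator, and no smoothness of the kernel is used.
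\end{remark}

In \cite[Theorem 4.1]{SS} the reduction is also formulated for a class of kernels $\Omega(x)/|x|^n$, with a constant depending on $\|\Omega\|_{L^1(S^{n-1})}$. We recover that statement as well.

\begin{thm}\label{homog}
Let $T$ be a homogeneous singular integral operator with kernel $\Omega(x)/|x|^n$, as in Example \ref{exhomog}. If $f\in L^1(\R^n)$ and $\lambda>0$, then
\[
|\{|Tf|>\lambda\}|\le\frac{\pi}{\lambda}\|\Omega\|_{L^1(S^{n-1})}\|f\|_{L^1(\R^n)}+\sup_\nu|\{|T\nu|>\lambda\}|,
\]
with $\nu$ ranging over the positive combinations of Dirac masses of total mass at most $16\|f\|_{L^1(\R^n)}$.
\end{thm}

\noindent
For odd $\Omega$, the case covered by the $L^2$ lemma used in \cite{SS}, this follows at once from Theorem \ref{general}. An even part of $\Omega$ calls for one further argument, which plays no role in Theorem \ref{main}.

Section \ref{preliminaries} fixes the class of operators and the notation. Section \ref{lemmas} contains the Riemann sum lemma. In Section \ref{results} we prove the reduction for a general operator, read off Theorem \ref{main}, and then turn to Theorem \ref{homog}.

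\section{Preliminaries}\label{preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$ and $\|T\|$ for the operator norm on $L^2(\R^n)$.

\begin{defin}\label{SIO}
A \emph{singular integral operator} with kernel $K\in L^1_{\rm loc}(\R^n\setminus\{0\})$ is a bounded linear operator $T$ on $L^2(\R^n)$ with the following properties.
\begin{enumerate}
\item If $f\in L^2(\R^n)$ vanishes outside a compact set $F$, then
\[
Tf(x)=\int_FK(x-y)f(y)\,dy\quad\text{for almost every }x\notin F.
\]
\item $T$ extends linearly from $L^1\cap L^2$ to $L^1$ in such a way that $Tf_k\to Tf$ in measure whenever $f_k\to f$ in $L^1$.
\end{enumerate}
\end{defin}

\noindent
Property (2) is qualitative. It serves only to give a meaning to $Tf$ for $f\in L^1$, and our proofs do not need it when $f\in L^1\cap L^2$.

For $\nu=\sum_{k=1}^Na_k\delta_{c_k}$, put $T\nu(x):=\sum_{k=1}^Na_kK(x-c_k)$. For $\lambda>0$ and $M\ge0$, define
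\[
D(\lambda,M):=\sup\bigg\{|\{|T\nu|>\lambda\}|:\ \nu=\sum_{k=1}^Na_k\delta_{c_k},\ a_k>0,\ \sum_{k=1}^Na_k\le M\bigg\},
\]
the empty sum being allowed. This quantity is nondecreasing in $M$.

\begin{example}\label{exriesz}
The operator $R_j$ has Fourier multiplier $-i\xi_j/|\xi|$, so $\|R_j\|\le1$ by Plancherel's theorem. Property (1) is standard, and (2) is the classical extension to $L^1$ recalled in the introduction; the value of $C(n)$ is irrelevant. The same remarks apply to the second order Riesz transforms of \cite{SS}, whose multipliers $\delta_{ij}/n-\xi_i\xi_j/|\xi|^2$ are also bounded by $1$.
\end{example}

\begin{example}\label{exhomog}
Let $\Omega$ be homogeneous of degree zero and integrable on $S^{n-1}$, with integral zero for the surface measure $\sigma$. Let $K(x)=\Omega(x)/|x|^n$. We call a singular integral operator $T$ \emph{homogeneous} if $Tf=p.v.\,K*f$ for $f\in C_c^\infty(\R^n)$. By \cite[Proposition 5.2.3]{G}, its multiplier is $m_e+m_o$, where
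\begin{equation}\label{multiplier}
m_e(\xi)=\int_{S^{n-1}}\Omega(\theta)\log\frac1{|\xi\cdot\theta|}\,d\sigma(\theta),\qquad
m_o(\xi)=-\frac{i\pi}2\int_{S^{n-1}}\Omega(\theta)\operatorname{sgn}(\xi\cdot\theta)\,d\sigma(\theta).
\end{equation}
The kernels of \cite[Definition 2.1]{SS} have this form and in addition satisfy an $L^1$ Lipschitz condition on the sphere. That condition implies H\"ormander's condition with some constant depending on $n$. The corresponding operators are therefore bounded on $L^2$ and of weak type $(1,1)$ \cite[Theorems 5.4.1 and 5.3.3]{G}, so they all belong to the present class.
\end{example}

We use Fatou's lemma in the following form: if $u_k\to u$ almost everywhere on a measurable set $E$, then
\begin{equation}\label{fatou}
|E\cap\{|u|>\lambda\}|\le\liminf_{k\to\infty}|E\cap\{|u_k|>\lambda\}|.
\end{equation}

\section{A Lemma}\label{lemmas}

Where a nonnegative function vanishes, its transform is controlled by Dirac masses with constant one.

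\begin{lemma}\label{offsupport}
Let $T$ be a singular integral operator. If $b\in L^1(\R^n)$ is nonnegative and $\lambda>0$, then
\[
|\{b=0\}\cap\{|Tb|>\lambda\}|\le D(\lambda,\|b\|_1).
\]
\end{lemma}

\begin{proof}
Assume first that $b$ is bounded and that $F:=\{b>0\}$ is compact. Given $\varepsilon>0$, partition $F$ into finitely many nonempty Borel sets $E_k$ of diameter at most $\varepsilon$, choose $c_k\in E_k$, and let
\[
\nu_\varepsilon:=\sum_k\Big(\int_{E_k}b\Big)\delta_{c_k},
\]
omitting zero terms. This measure has mass $\|b\|_1$. By property (1), for almost every $x\notin F$,
\[
T\nu_\varepsilon(x)-Tb(x)=\sum_k\int_{E_k}\big(K(x-c_k)-K(x-y)\big)b(y)\,dy.
\]
For a Riesz transform, the right side tends to zero with $\varepsilon$ because $K(x-\cdot)$ is uniformly continuous on $F$. For a general kernel, its norm in $L^1(L)$, where $L$ is any compact set disjoint from $F$, is at most
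\[
\|b\|_1\sup_{y,z\in F,\ |y-z|\le\varepsilon}\int_L|K(x-z)-K(x-y)|\,dx,
\]
and this tends to zero by the continuity of translations in $L^1$. In either case, $T\nu_\varepsilon\to Tb$ almost everywhere off $F$ along a sequence $\varepsilon\to0$. Since $|\{|T\nu_\varepsilon|>\lambda\}|\le D(\lambda,\|b\|_1)$, the claim follows from \eqref{fatou}.

For general $b$, inner regularity provides increasing compact sets $F_m\subseteq\{0<b\le m\}$ that exhaust $\{b>0\}$ up to a null set. The functions $b_m:=b\chi_{F_m}$ vanish on $\{b=0\}$, so the first case gives
\[
|\{b=0\}\cap\{|Tb_m|>\lambda\}|\le D(\lambda,\|b\|_1).
\]
As $b_m\to b$ in $L^1$, a subsequence of $Tb_m$ converges to $Tb$ almost everywhere by property (2). Apply \eqref{fatou} once more.
\end{proof}

\section{Main Results}\label{results}

\begin{thm}\label{general}
Let $T$ be a singular integral operator. If $f\in L^1(\R^n)$ and $\lambda>0$, then
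\[
|\{|Tf|>\lambda\}|\le\frac{2\|T\|}{\lambda}\|f\|_1+2D(\lambda,4\|f\|_1).
\]
\end{thm}

\begin{proof}
We may assume $T\neq0$. Let
\[
t:=\frac{\lambda}{2\|T\|},\qquad U:=\{|f|>t\},\qquad b:=f\chi_U,\qquad g:=f-b.
\]
Since $f=g+b^+-b^-$, we have
\[
|\{|Tf|>\lambda\}|\le|U|+|\{|Tg|>\lambda/2\}|+\sum_\pm\big|\{|Tb^\pm|>\lambda/4\}\setminus U\big|.
\]
By Chebyshev's inequality and the bound $|g|\le t$, the first two terms add up to at most
\[
\frac1t\|b\|_1+\frac{4\|T\|^2t}{\lambda^2}\|g\|_1=\frac{2\|T\|}{\lambda}\big(\|b\|_1+\|g\|_1\big)=\frac{2\|T\|}{\lambda}\|f\|_1.
\]
The functions $4b^\pm$ are nonnegative and vanish outside $U$. By Lemma \ref{offsupport}, each of the two remaining terms is at most $D(\lambda,4\|b^\pm\|_1)\le D(\lambda,4\|f\|_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $T=R_j$ in Theorem \ref{general} and recall that $\|R_j\|\le1$.
\end{proof}

The rest of the paper concerns Theorem \ref{homog}. Let $T$ be homogeneous. Replacing $\sum a_k\delta_{c_k}$ by $\sum s^na_k\delta_{sc_k}$ multiplies both the mass and the measure of each level set by $s^n$. Together with linearity, this gives
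\begin{equation}\label{scaling}
D(\lambda,M)=\frac{WM}{\lambda}\quad\text{for }M>0,\qquad\text{where }W:=D(1,1).
\end{equation}
We show that $W$ controls the even part of the multiplier, using the familiar device of testing on rapidly oscillating functions.

\begin{thm}\label{L2}
If $T$ is a homogeneous singular integral operator, then
\[
\|T\|\le\frac\pi2\|\Omega\|_{L^1(S^{n-1})}+4W.
\]
\end{thm}

\begin{proof}
By \eqref{multiplier}, $|m_o|\le\frac\pi2\|\Omega\|_{L^1(S^{n-1})}$. The function $m_e$ is bounded, even, and homogeneous of degree zero. It suffices to fix a Lebesgue point $\xi\ne0$ of $m_e$ and prove that $\alpha:=m_e(\xi)$ satisfies $|\alpha|\le4W$.

Let $T_e$ be the operator with multiplier $m_e$; its kernel is $\Omega_e(x)/|x|^n$, where $\Omega_e$ is the even part of $\Omega$. If $b\in L^1\cap L^2$ is even and nonnegative, then $T_eb(x)=\frac12(Tb(x)+Tb(-x))$. Hence Lemma \ref{offsupport} and \eqref{scaling} give
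\begin{equation}\label{even}
|\{b=0\}\cap\{|T_eb|>\lambda\}|\le\frac{2W}{\lambda}\|b\|_1.
\end{equation}

Let $B$ be the unit ball. It is known that $T_e\chi_B=0$ on $B$; see J. Mateu, J. Orobitg, and J. Verdera \cite[Lemma 3]{MOV}. To recall why, fix $x\in B$ and let $\rho(\theta)$ be the distance from $x$ to $\partial B$ in the direction $\theta$. Then $\rho(\theta)\rho(-\theta)=1-|x|^2$, and polar coordinates yield
\[
T_e\chi_B(x)=\int_{S^{n-1}}\Omega_e\log\rho\,d\sigma=\frac12\log(1-|x|^2)\int_{S^{n-1}}\Omega_e\,d\sigma=0.
\]

Next put $r(s):=\operatorname{sgn}\cos(2\pi s)$ and $r_k(x):=r(k\xi\cdot x)$. We claim that
\[
h_k:=(T_e-\alpha)(r_k\chi_B)\to0\quad\text{in }L^2\text{ as }k\to\infty.
\]
For each integer $l\ne0$, Plancherel's theorem and the choice of $\xi$ give
\[
\big\|(T_e-\alpha)(e^{2\pi ikl\xi\cdot x}\chi_B)\big\|_2^2=\int_{\R^n}\Big|m_e\Big(\xi+\frac{\zeta}{kl}\Big)-\alpha\Big|^2|\widehat{\chi_B}(\zeta)|^2\,d\zeta\to0.
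\]
Thus the claim holds with $r$ replaced by a trigonometric polynomial $p$ of mean zero. Such polynomials approximate $r$ in $L^2(0,1)$, and by periodicity
\[
\int_B|(r-p)(k\xi\cdot x)|^2\,dx\to|B|\int_0^1|r-p|^2\,ds.
\]
Since $T_e$ is bounded on $L^2$, the claim follows.

Finally, apply \eqref{even} to $b_k:=(1+r_k)\chi_B$. On $Z_k:=B\cap\{r_k=-1\}$ we have $b_k=0$ and $T_eb_k=-\alpha+h_k$. Consequently, for $0<\lambda<|\alpha|$,
\[
|Z_k|-\frac{\|h_k\|_2^2}{(|\alpha|-\lambda)^2}\le\frac{2W}{\lambda}\|b_k\|_1.
\]
As $k\to\infty$, $|Z_k|\to|B|/2$ and $\|b_k\|_1\to|B|$. Hence $\lambda\le4W$ for every such $\lambda$, and so $|\alpha|\le4W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homog}]
We may assume $f\ne0$. Theorems \ref{general} and \ref{L2}, together with \eqref{scaling}, give
\[
|\{|Tf|>\lambda\}|\le\big(\pi\|\Omega\|_{L^1(S^{n-1})}+8W+8W\big)\frac{\|f\|_1}{\lambda},
\]
and $16W\|f\|_1/\lambda=D(\lambda,16\|f\|_1)$.
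\end{proof}

\begin{remark}\label{complex}
If $f$ is complex-valued, write $b=\sum_{l=0}^3i^lb_l$ in the proof of Theorem \ref{general}, where the $b_l$ are the positive and negative parts of $\operatorname{Re}b$ and $\operatorname{Im}b$. Using the level $\lambda/8$ for each of them replaces $2D(\lambda,4\|f\|_1)$ by $\sum_lD(\lambda,8\|b_l\|_1)$. Thus Theorem \ref{main} holds with $4$ and $8$ in place of $2$ and $4$. Since $\sum_l\|b_l\|_1\le2\|f\|_1$, Theorem \ref{homog} holds with its supremum doubled, as it is in \cite[Theorem 4.1]{SS}.
\end{remark}

\end{document}
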